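# Genera of Algebraic Varieties, Normal Cones, and Monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappell and Shaneson announced a formula for the behavior of the genera $\chi_y$ and $I\chi_y$ under morphisms with simply connected strata, whose correction terms are genera of projective normal cones. We show that for $y\ne0$ no extension of Hirzebruch's genus to singular spaces satisfies this formula, and that it becomes true once the cones are given canonical coefficients. The corrected formula holds for mixed Hodge modules with no hypothesis on the strata. Its numerical form, for genera and characteristic classes, holds when the monodromy is finite and unramified. We prove a converse, which also identifies the optimal hypothesis in the theorem of Cappell, Maxim, and Shaneson when the closures of the strata are log terminal. A symmetric variant holds modulo $(1+y)^2$ for every morphism.

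---

The Euler characteristic $e$ is multiplicative in fiber bundles. For a morphism $f\colon X\to Y$ of complex projective varieties, the failure of multiplicativity should therefore be visible along the singular strata. Let $Y$ be irreducible, and let $\mathcal V$ be an algebraic Whitney stratification of $Y$ with connected strata. Write $S$ for the open stratum, $F$ for the general fiber, and $W<V$ if $W\subset\overline V-V$.

For a closed subscheme $Z$ of a variety, let $C_Z$ be the normal cone and $P(C_Z\oplus1)$ its projective completion. A stratum $V$ is closed in the complement of $\overline V-V$. Working over this complement, let $P_{V,f}$ be the general fiber of
$$P(C_{f^{-1}V}\oplus1)\longrightarrow V .$$
When $f$ is the inclusion of $\overline W$, write $P_{V,\overline W}$. Following [CS], an invariant $g$ has the *stratified multiplicative property* (SMP) if
$$g(X)=g(Y)g(F)+\sum_{V<S}\hat g(\overline V)\,\big[g(P_{V,f})-g(F)\,g(P_{V,Y})\big]\tag{$*$}$$
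whenever $f$ is surjective and stratified by $\mathcal V$, and all strata are simply connected. Here
$$\hat g(\overline V)=g(\overline V)-\sum_{W<V}\hat g(\overline W)\,g(P_{W,\overline V}).$$
Theorems 1 and 2 of [CS] assert the SMP for $e$ and for the genera $\chi_y$ and $I\chi_y$, defined by the Hodge filtrations on cohomology and intersection cohomology. Throughout we put
$$q=-y,\qquad h_m=\chi_y(\mathbb P^m)=1+q+\dots+q^m .$$

**Example.** Let $\sigma$ be a nonzero section of a line bundle $\mathcal L$ on a smooth $Y$. The equation
$$u_1v_1+\dots+u_rv_r=\sigma z^2$$
defines a flat family of quadrics $X_{r,\sigma}\subset P(\mathcal O^r\oplus\mathcal L^r\oplus\mathcal O)$. Its smooth fibers have genus $h_{2r-1}$. Over the zeros of $\sigma$ the fiber is a quadric cone $Q_r$, of genus $h_{2r-1}+q^r$. Thus
$$\chi_y(X_{r,\sigma})=\chi_y(Y)\,h_{2r-1}+q^r\chi_y(\{\sigma=0\}).\tag1$$
By flatness, $P_{V,f}=f^{-1}(v)\times\mathbb P^c$ for a stratum of codimension $c$.

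Take $Y=\mathbb P^1$ with coordinate $t$ and strata $\{0\}$ and $\mathbb A^1$. Then $X_{2,t}$ is smooth, its fibers are normal and irreducible, and $(*)$ reads
$$g(X_{2,t})=g(Q_2\times\mathbb P^1).\tag2$$
For the Euler characteristic the two sides are $9$ and $10$. For the signature they are $1$ and $0$.

No other convention for the genus of a singular space removes this discrepancy.

**Theorem 1.** *Fix $y\in\mathbb C$. There is an isomorphism invariant of projective schemes which equals $\chi_y$ on smooth varieties and has the SMP if and only if $y=0$.*

*Proof.* Let $g$ be such an invariant. Combining (1) and (2) with $(*)$ for the projection $Q_2\times\mathbb P^1\to\mathbb P^1$ gives
$$h_1\,g(Q_2)=h_1h_3+q^2.\tag3$$

Next let $Y=\mathbb P^1\times\mathbb P^1$, with coordinates $s,t$. Stratify it by the point $s=t=0$, the two affine lines making up the rest of $\{st=0\}$, and the complement $\mathbb A^2$. Both lines have $\hat g=h_1-h_1=0$. Hence $(*)$ has the same right side for $X_{1,s}$ as for $X'=X_{1,st}$. Since $X_{1,s}$ is smooth, (1) gives
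$$g(X')=\chi_y(X_{1,s})=\chi_y(X')-q^2 .$$

The only singular point of $X'$ is the node $uv=st$. Its complement is smooth and contains $\mathbb A^2\times\mathbb P^1$ as a Zariski open set, so it is simply connected. Apply $(*)$ to the blowup of the node. The blowup is smooth, and the two cones are $Q_2$ and a $\mathbb P^1$-bundle over $\mathbb P^1\times\mathbb P^1$. We get
$$\chi_y(X')+h_1^2-1=g(X')+h_1^3-g(Q_2).$$
Thus $g(Q_2)=h_3$, and (3) forces $q=0$.

Conversely, $P_{V,f}-f^{-1}(v)$ is the total space of a line bundle, so $\chi_0(P_{V,f})=\chi_0(f^{-1}(v))$. For $g=\chi_0$, formula $(*)$ is therefore the formula in terms of fibers proved in [CLMS, §2]. ∎

Cappell, Maxim, and Shaneson [CMS2] proved a different formula, in which open cones on links replace the projective normal cones. They assume simply connected strata or, more generally, trivial monodromy; see also the survey [MS]. We shall first restore the normal cones, and then determine how far the monodromy hypothesis can be weakened.

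We use Saito's mixed Hodge modules, including the decomposition and relative hard Lefschetz theorems [S1, S2]. Let $K(X)$ be their Grothendieck group on $X$. It is a module over $K(\mathrm{pt})$. Put
$$\mathbb L=[\mathbb Q(-1)],\qquad \chi_y(H)=\sum_p q^p\dim \mathrm{Gr}_F^pH .$$
Intersection complexes are shifted so that $IC_X$ is $\mathbb Q$ on the smooth part of $X$.

For a closed subscheme $i\colon Z\to X$, Verdier specialization $\mathrm{Sp}$ is an exact functor from mixed Hodge modules on $X$ to those on $C_Z$ ([V], [S2, 2.30]). Its values are *monodromic*, that is, locally constant along the $\mathbb C^*$-orbits. It satisfies
$$i^*\mathrm{Sp}=i^*,\qquad i^!\mathrm{Sp}=i^!,\tag4$$
where on the left $i$ is the inclusion of the vertex.

**Definition.** For $A\in K(X)$, let $\overline{\mathrm{Sp}}\,A\in K(P(C_Z\oplus1))$ be obtained by replacing each simple constituent of $\mathrm{Sp}\,A$ by its intermediate extension. For $Z=f^{-1}V$, let $\mathcal P_{V,f}(A)\in K(V)$ be the direct image of $\overline{\mathrm{Sp}}\,A$.

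The general stalk of $\mathcal P_{V,f}(A)$ is the cohomology of $P_{V,f}$ with coefficients in $\overline{\mathrm{Sp}}\,A$. If $X$ and $Z$ are smooth, then $\overline{\mathrm{Sp}}\,\mathbb Q_X$ is the constant sheaf, and we recover the term in $(*)$. The idea of using the weight filtration of the specialization is already in the sketch of proof in [CS].

From now on $X$ is projective of pure dimension. Call $f$ *adapted* if the cohomology sheaves of $f_*IC_X$ are locally constant on the strata. Every morphism stratified by $\mathcal V$ is adapted. We do not require surjectivity, so $F$ may be empty.

Let $R(V)\subset K(V)$ be spanned by the polarizable variations of Hodge structure on $V$ that are quasi-unipotent at infinity. Extend $L\mapsto IC_{\overline V}(L)$ additively to $R(V)$, and let $K_{\mathcal V}\subset K(Y)$ be the sum of the images. This group contains the class of every $\mathcal V$-constructible complex, and the restrictions $i_V^*$ and $i_V^!$ map it to $R(V)$.

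Abbreviate $\mathcal P_{V,f}=\mathcal P_{V,f}(IC_X)$. Write $\mathcal P_{V,\overline W}(\xi)$ for the class obtained from the inclusion of $\overline W$ and $A=IC_{\overline W}(\xi)$. Let $\mathcal F=(f_*IC_X)|_S$, whose stalk is $IH^*(F)$.

**Theorem 2.** *Let $f$ be adapted, with no hypothesis on fundamental groups. The classes $\mathcal P_{V,f}$ and $\mathcal P_{V,\overline W}(\xi)$ lie in $R(V)$. Define inductively*
$$\widehat{IC}_{\overline V}(\xi)=IC_{\overline V}(\xi)-\sum_{W<V}\widehat{IC}_{\overline W}\big(\mathcal P_{W,\overline V}(\xi)\big).$$
*Then, in $K(Y)$,*
$$f_*IC_X=IC_Y(\mathcal F)+\sum_{V<S}\widehat{IC}_{\overline V}\big(\mathcal P_{V,f}-\mathcal P_{V,Y}(\mathcal F)\big).$$

The proof combines the triangular inversion of [CMS2] with the following identity.

**Lemma 1.** *Let $\pi\colon P(C_Z\oplus1)\to Z$ be the projection. Then*
$$(1-\mathbb L)\,\pi_*\overline{\mathrm{Sp}}\,A=i^*A-\mathbb L\,i^!A .$$

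*Proof.* Constituents of a monodromic module are monodromic. By (4), it suffices to show that
$$(1-\mathbb L)\,\pi_*\overline M=i^*M-\mathbb L\,i^!M$$
for a simple monodromic module $M$ on $C_Z$ with intermediate extension $\overline M$.

Put $E=P(C_Z)$ and $U=P(C_Z\oplus1)-Z$. There is a line bundle $\rho\colon U\to E$, and the complement of its zero section is the $\mathbb C^*$-bundle $p\colon C_Z-Z\to E$. Let $M^\circ$ be the restriction of $M$ to $C_Z-Z$. It is simple or zero. We claim that
$$(\mathbb L-1)\,\rho_!(\overline M|_U)=\mathbb L\,p_!M^\circ.\tag5$$

Let $B={}^pH^{-1}p_*M^\circ$. The adjunction map $p^*B[1]\to M^\circ$ is injective [BBD, 4.2.6]. If $B\neq0$, it is therefore an isomorphism. Then $\overline M|_U=\rho^*B[1]$, and both sides of (5) equal $\mathbb L(\mathbb L-1)\,B[1]$.

Suppose $B=0$. Locally on $E$, the two perverse cohomology sheaves of $p_*M^\circ$ are the kernel and cokernel of $T-1$ on a perverse sheaf, where $T$ is the monodromy along the orbits. The same holds for $p_!M^\circ$. The kernel vanishes, and by finite length so does the cokernel. Hence $p_*M^\circ=p_!M^\circ=0$. The full direct image of $M^\circ$ on $U$ restricts to $p_*M^\circ$ on $E$, so $\overline M|_U$ is the extension by zero. Both sides of (5) vanish.

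Now push (5) down to $Z$. The compactly supported direct image of a monodromic complex on $C_Z$ is its $i^!$ [KS, 3.7.5]. We obtain
$$(\mathbb L-1)(\pi_*\overline M-i^*M)=\mathbb L\,(i^!M-i^*M),$$
which is the assertion. ∎

*Proof of Theorem 2.* Lemma 1 and proper base change give
$$(1-\mathbb L)\,\mathcal P_{V,f}(A)=i_V^*f_*A-\mathbb L\,i_V^!f_*A.\tag6$$
The groups $K(V)$ and $K(V)/R(V)$ have bases of simple modules, which the Tate twist permutes freely. Multiplication by $1-\mathbb L$ is thus injective on both. Consequently there is an additive map $\Phi_V\colon K_{\mathcal V}\to R(V)$, namely $\mathcal P_{V,\mathrm{id}}$, such that $\mathcal P_{V,f}(A)=\Phi_V(f_*A)$ whenever $f_*A\in K_{\mathcal V}$.

By (6), $\Phi_W(IC_{\overline V}(\xi))$ equals $\xi$ for $W=V$ and vanishes unless $W\le V$. For $M=IC_{\overline V}(\xi)$, the identity
$$M=\sum_W\widehat{IC}_{\overline W}(\Phi_WM)$$
is therefore the definition of $\widehat{IC}_{\overline V}$. By additivity it holds on $K_{\mathcal V}$. Take $M=f_*IC_X$ and expand the term $W=S$. ∎

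We now pass to genera and characteristic classes. The Hirzebruch class transformation
$$T_y\colon K(X)\to H^{BM}_{2*}(X;\mathbb Q)[q^{\pm1}]$$
is a rescaled Todd class of the graded de Rham complex. One puts $IT_y(X)=T_y(IC_X)$. We need the following properties ([BSY], [Sc, §5]).

* **(T1)** $T_y$ commutes with proper direct images and open restrictions. It equals $\chi_y$ on a point, and $T_y(H\cdot A)=\chi_y(H)T_y(A)$ for $H\in K(\mathrm{pt})$.
* **(T2)** At $q=1$ it is the MacPherson Chern class of the function $x\mapsto e(A_x)$.
* **(T3)** If $\dim X=n$, the component $a(q)$ of $IT_y(X)$ in $H_{2k}$ satisfies $a(q)=q^{n-k}a(1/q)$.
* **(T4)** For a variation $L$ on a smooth $X$,
$$T_y(L)=\sum_{p,j}q^p(1-q)^j\,\mathrm{ch}_j(\mathrm{Gr}_F^pL)\cap T_y(\mathbb Q_X).$$

For $M\in K_{\mathcal V}$ and $v\in V$, put
$$s_V(M)=\chi_y(i_v^*M),\qquad c_V(M)=\chi_y\big((i_V^!M)_v\big)=q^{-\dim V}\chi_y(i_v^!M).$$
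These do not depend on $v$. We consider three rules for forming local terms:
$$\lambda_V=s_V\ \ (\text{link}),\qquad \lambda_V=\frac{s_V-qc_V}{1-q}\ \ (\text{cone}),\qquad \lambda_V=\frac{s_V+c_V}2\ \ (\text{mean}).$$
The link rule is that of [CMS2]. By (6), the cone rule gives
$$\lambda_V(f_*IC_X)=\chi_y\big(P_{V,f};\overline{\mathrm{Sp}}\,IC_X\big).$$
For each rule set
$$\widehat{IT}_y(\overline V)=IT_y(\overline V)-\sum_{W<V}\widehat{IT}_y(\overline W)\,\lambda_W(IC_{\overline V}),$$
and consider the formula
$$f_*IT_y(X)=IT_y(Y)\,I\chi_y(F)+\sum_{V<S}\widehat{IT}_y(\overline V)\big[\lambda_V(f_*IC_X)-I\chi_y(F)\,\lambda_V(IC_Y)\big].\tag{$**$}$$
For the cone rule, its degree is $(*)$ for $I\chi_y$, with coefficients on the cones.

**Example.** At the singular fiber of $X_{2,t}$ we have $s=1+q+2q^2+q^3$ and $c=q+2q^2+q^3+q^4$. The cone rule gives $h_2^2=h_1h_3+q^2$, which is the value that (2) requires.

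The decomposition theorem gives $f_*IC_X\cong\bigoplus IC_{\overline V}(L_V^j)[-j]$. Call the $L_V^j$ the *variations of $f$*. Intersection complexes have integral forms, so these local systems, like all subquotients of the cohomology sheaves of $f_*IC_X$ on strata, admit invariant lattices. Let $N_V$ be the normalization of $\overline V$.

**Theorem 3.** *Formula $(**)$ holds for an adapted $f$, for all three rules, under either of the following hypotheses.*

(i) *Each variation $L_V^j$ has finite monodromy and extends to a local system on $N_V$.*

(ii) *On each stratum $V$, the composition factors of the cohomology sheaves of $f_*IC_X$ and of all $IC_{\overline W}$ have finite monodromy and extend to a smooth compactification of $V$.*

*Case* (ii) *remains true with constant sheaves in place of intersection complexes throughout, and so applies to $\chi_y$ and $e$.*

Over a smooth compact base with one stratum, multiplicativity under finite monodromy follows from [CLMS]. The extension condition in (i) is modeled on [BCS]. For the link rule, Theorem 3 is close to the Atiyah–Meyer formulas of [CLMS, MS].

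Call a class in $K(Y)$ *null* if it is killed by $T_y$ and all its stalks and point costalks are killed by $\chi_y$.

**Lemma 2.** *Let $g\colon Z\to Y$ be a morphism with $Z$ projective, and $\pi\colon Z'\to Z$ a principal bundle with finite group $G$. Let $H$ be a polarizable Hodge structure with a $G$-action. For a complex $A$ of mixed Hodge modules on $Z$, put $A^H=(\pi_*\pi^*A\otimes H)^G$. Then $g_*(A^H-H\cdot A)$ is null.*

*Proof.* If the bundle is pulled back accordingly, $A\mapsto A^H$ commutes with proper direct images and with $i^*$ and $i^!$. By base change to the fibers of $g$, it is enough to prove $T_y(A^H)=\chi_y(H)T_y(A)$ for every projective $Z$.

By resolution of singularities and induction on supports, $K(Z)$ is generated by direct images from smooth projective varieties. So assume $Z$ is smooth. The graded de Rham complex of $A^H$ is then that of $A$, tensored with the graded flat bundle associated with $\mathrm{Gr}_FH$. The rational Chern character of a flat bundle is its rank. ∎

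*Proof of Theorem 3.* Define the *defect* of $M\in K_{\mathcal V}$ by
$$\delta(M)=T_y(M)-\sum_V\lambda_V(M)\,\widehat{IT}_y(\overline V).$$
Then $\delta(H\cdot M)=\chi_y(H)\delta(M)$, and $\delta$ vanishes on null classes and on each $IC_{\overline V}$. Formula $(**)$ says that $\delta(f_*IC_X)=0$.

By the theorem of the fixed part [Sch], a variation $L$ on $V$ with finite monodromy group $G$ becomes constant on the associated cover $\pi$. Thus $L=(\pi_*\mathbb Q\otimes H)^G$, where $H$ is a stalk.

In case (i), apply Lemma 2 to $Z=N_V$ and $A=IC_Z$. It shows that $IC_{\overline V}(L)-H\cdot IC_{\overline V}$ is null. Every summand of $f_*IC_X$ thus has defect zero.

In case (ii), let $Z$ be a smooth projective compactification of $V$ over which $L$ extends and which maps to $\overline V$. Let $A$ be the extension of $\mathbb Q_V$ by zero. Lemma 2 shows that $i_{V!}L-H\cdot i_{V!}\mathbb Q_V$ is null. Modulo null classes, $f_*IC_X$ and the $IC_{\overline W}$ are therefore $K(\mathrm{pt})$-combinations of the $i_{V!}\mathbb Q_V$. The matrix expressing the $IC_{\overline W}$ is unitriangular. Hence $f_*IC_X$ is a combination of the $IC_{\overline W}$ plus a null class, and has defect zero. The same argument applies to constant sheaves. ∎

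**Corollary.** *Suppose that each $\pi_1V$ contains no nonabelian free group and maps isomorphically to the fundamental group of a smooth compactification of $V$. Then $(**)$ holds for every adapted $f$.*

*Proof.* The monodromy groups in (ii) are virtually solvable, by the Tits alternative. The connected algebraic monodromy group of a polarizable integral variation is semisimple ([D, 4.2.9], [Sch]). So these groups are finite. ∎

We turn to the converse. It cannot hold for one morphism at a time, since multiplying $X$ by an elliptic curve makes both sides of $(**)$ vanish. The question is rather which stratified varieties satisfy $(**)$ for all adapted morphisms. It makes no difference whether these are required to be surjective: one can multiply $X$ by a projective space and add a component $Y\times\mathbb P^a$.

Let $X'$ be the normalization of $\overline V$ in a connected finite étale Galois cover of $V$ with group $G$. Let $R$ be a smooth projective $G$-variety of pure dimension, possibly disconnected. We call $(X'\times R)/G\to Y$ an *isotrivial* morphism. Such morphisms are adapted.

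**Theorem 4.** *Use the link rule or the cone rule.*

(a) *For arbitrary $Y$, formula $(**)$ holds for every adapted morphism if and only if it holds for the isotrivial ones and the variations of every adapted morphism have finite monodromy. In that case every finite étale cover of a stratum $V$ extends to an étale cover of the smooth part of $N_V$.*

(b) *Suppose that all $N_V$ have log terminal singularities (link rule) or quotient singularities (cone rule). Then $(**)$ holds for every adapted morphism if and only if every adapted morphism satisfies hypothesis* (i) *of Theorem 3.*

Here "log terminal" means locally Kawamata log terminal for some boundary divisor. This includes quotient and toric singularities.

*Proof.* Sufficiency in (b) is Theorem 3, and sufficiency in (a) follows from Step 1. Steps 2–4 prove necessity, and in them we assume $(**)$ for every adapted morphism.

*Step 1. If $(**)$ holds for the isotrivial morphisms, then $\delta(IC_{\overline V}(L))=0$ for every $L$ with finite monodromy.*

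Write $L=(\pi_*\mathbb Q\otimes H)^G$ as before, and put $A=IC_{\overline V}(\pi_*\mathbb Q)$. Then $IC_{\overline V}(L)=(A\otimes H)^G$. Its graded de Rham complex, stalks, and costalks arise from those of $A$ by tensoring with $\mathrm{Gr}_FH$ and taking invariants. Hence
$$\delta(IC_{\overline V}(L))=\ell(\chi_H),\qquad \chi_H(\gamma)=\sum_pq^p\,\mathrm{tr}(\gamma\mid\mathrm{Gr}_F^pH),$$
where $\ell$ is a $\mathbb C(q)$-linear map on class functions $G\to\mathbb C(q)$, independent of $H$.

The isotrivial morphism defined by $R$ has direct image $(A\otimes H^*(R))^G$. So $\ell$ kills $\chi_R=\sum_j(-1)^j\chi_{H^j(R)}$. It remains to show that the $\chi_R$ span all class functions.

Induction of varieties from a subgroup induces the functions $\chi_R$, and the functions induced from cyclic subgroups span. We may thus assume $G=\mu_m$. Since $\chi_{R\times R'}=\chi_R\chi_{R'}$, the span is a unital algebra, and it suffices that it separate points.

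The choice $R=G$ separates $1$ from the other elements. Next let $R$ be the curve $x_0^m+x_1^m+x_2^m=0$, with $G$ acting on $x_0$. For $\zeta\ne1$, the holomorphic Lefschetz formula shows that $\chi_R(\zeta)$ has constant term $m/(1-\zeta^{\pm1})$, the sign being a fixed convention. These values are distinct.

*Step 2. Finite étale covers of $V$ extend over the smooth part of $N=N_V$, and in case* (b) *over all of $N$.*

Let $\pi\colon X'\to N$ be the normalization in a connected cover of degree $d$. Let $\nu\colon N\to Y$ be the natural map, and put
$$M=(\nu\pi)_*IC_{X'}-d\,IC_{\overline V}.$$
Then $\delta(M)=0$. The integer
$$m_W=\#(\nu\pi)^{-1}(w)-d\,\#\nu^{-1}(w)$$
is constant for $w$ in a stratum $W$, because it is a difference of ranks of zeroth cohomology sheaves. Since $N$ is normal, $m_W\le0$, with equality exactly when $\pi$ is étale above $w$. In that case the stalk and costalk of $M$ at $w$ vanish in $K(\mathrm{pt})$.

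Suppose some $m_W<0$. Let $k$ be the largest dimension of such a stratum, and put $c=\dim V-k\ge1$. The component of $T_y(M)$ in $H_{2k}(Y)$ is then
$$a(q)=\sum\lambda_W(M)\,[\overline W],\tag7$$
summed over the $k$-dimensional strata with $m_W<0$. As $Y$ is projective, the corresponding sum $\sum m_W[\overline W]$ is nonzero. We derive a contradiction from an assumption on the points of $X'$ and $N$ lying above general points of these strata.

For the link rule, assume that these points are rational singularities. Let $x$ be one of them, and choose a resolution $\rho$ whose fiber $D$ over $x$ is a simple normal crossing divisor. The stalk $H^j(IC)_x$ is a direct summand of $H^j(D)$, whose Hodge degrees lie between $0$ and $j$. It vanishes for $j\geq c$ by the support condition. For $j>0$, the surjection
$$H^j(D;\mathbb C)\to H^j(D;\mathcal O_D)=\mathrm{Gr}_F^0H^j(D)$$
factors through $(R^j\rho_*\mathcal O)_x=0$. Thus $\chi_y(IC_x)$ is a polynomial in $q$ of degree less than $c$ with constant term $1$. By (7), $a(q)$ has degree less than $c$ and $a(0)=\sum m_W[\overline W]\ne0$. This contradicts the symmetry $a(q)=q^ca(1/q)$ given by (T3).

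For the cone rule, assume that these points are quotient singularities. Then $s_W(M)=m_W$ and $c_W(M)=q^cm_W$, so $\lambda_W(M)=m_Wh_c$. Now (7) gives $a(1)=(c+1)\sum m_W[\overline W]$, whereas (T2) gives $a(1)=\sum m_W[\overline W]$. This is again a contradiction.

If $c=1$, the points in question are smooth, by normality. So $c\ge2$, and $\pi$ is étale in codimension one. By purity of the branch locus it is étale over the smooth part of $N$. Quotient singularities and log terminal singularities are both preserved by finite covers that are étale in codimension one, and log terminal singularities are rational [KM, 5.20, 5.22]. In case (b) we therefore have a contradiction for every $c$, and $\pi$ is étale.

Apply this to the reductions of an invariant lattice modulo all integers. It follows that the variations of every adapted morphism extend over the smooth part of $N_V$, and in case (b) over $N_V$.

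*Step 3. Each primitive part of $f_*IC_X$ has defect zero.*

Let $n=\dim X$, and embed $X$ in $Y\times\mathbb P^r$ over $Y$. For $k\ge0$, let $\Pi_k$ be the primitive part of ${}^pH^{-k}(f_*IC_X[n])$ with respect to the hyperplane class $\eta$. Put $p_k=(-1)^{n+k}[\Pi_k]$. By the relative hard Lefschetz theorem,
$$f_*IC_X=\sum_k(1+\mathbb L+\dots+\mathbb L^k)\,p_k .$$

Let $f^+\colon X^+\to Y$ be the fiberwise projective cone over $X$ in $Y\times\mathbb P^{r+1}$. Its vertex is a copy of $f(X)$, whose complement is a line bundle over $X$. The direct image on $Y$ of the intersection complex of the punctured affine cone is the mapping cone of
$$\eta\colon f_*IC_X(-1)[-2]\to f_*IC_X .$$
The restriction of $IC_{X^+}[n+1]$ to the vertex is obtained by shifting this complex by $n+1$ and truncating to negative perverse degrees [BBD, 1.4.23]. By hard Lefschetz, its perverse cohomology in degree $-k-1$ is $\Pi_k$. Hence $f^+$ is adapted, and
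$$f^+_*IC_{X^+}=\mathbb L\,f_*IC_X+\sum_kp_k .$$
It follows that $\delta(\sum p_k)=0$.

Apply this conclusion to $X\times\mathbb P^a\to Y$. The Clebsch–Gordan rule gives
$$\sum_kh_{\min(k,a)}\,\delta(p_k)=0\qquad(a\ge0).$$
Successive differences in $a$ give $\sum_{k\ge a}\delta(p_k)=0$ for all $a$. So every $\delta(p_k)$ vanishes.

*Step 4. The variations of $f$ have finite monodromy.*

Fix $k$ and write $\Pi_k=\bigoplus IC_{\overline V}(L_V)[\dim V]$. Every variation of $f$ is a sum of Tate twists of such $L_V$. Suppose some $L_V$ has infinite monodromy, and let $m\ge1$ be the largest dimension of a stratum for which this occurs. By Step 1, the summands with finite monodromy have defect zero.

For the other summands put
$$M_V=IC_{\overline V}(L_V)-(L_V)_v\cdot IC_{\overline V},$$
which has the same defect as $IC_{\overline V}(L_V)$. By Step 2, $L_V$ extends over the smooth part of $N_V$. The extension is a variation of Hodge structure, since it underlies a pure Hodge module. Therefore $\lambda_W(M_V)=0$ when $\dim W\ge\dim V-1$. By (T4), $\delta(M_V)$ has no component of complex dimension $\ge\dim V$, and its component of dimension $\dim V-1$ is the image of
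$$(1-q)\sum_pq^p\,c_1(\mathrm{Gr}_F^pL_V)\cap[N_V].$$
This class may be computed on the smooth part, because the singular set has codimension at least two.

Take the component of $\delta(\Pi_k)=0$ in $H_{2m-2}(Y)$, divide by $1-q$, and differentiate at $q=1$. Then cap with the $(m-1)$st power of a sufficiently ample class on $Y$. We obtain
$$\sum_V\ \sum_pp\,\deg\big(\mathrm{Gr}_F^pL_V|_{\Gamma_V}\big)=0 .$$
Here $V$ runs over the $m$-dimensional strata on which $L_V$ has infinite monodromy, and $\Gamma_V$ is a general complete intersection curve in $N_V$. This curve avoids the singular set.

The inner sum is the degree of the Griffiths line bundle. It is nonnegative, and vanishes only if the Hodge filtration is flat along $\Gamma_V$ [G, §7]. Hence the monodromy along each $\Gamma_V$ preserves both the positive definite Hodge form and a lattice, and is finite. By the Lefschetz theorem, $\pi_1\Gamma_V$ maps onto the fundamental group of the smooth part of $N_V$. So $L_V$ has finite monodromy, a contradiction. ∎

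**Example.** In (b), "log terminal" cannot be weakened to "rational and log canonical." Let $Y$ be the cone over a projectively normal Enriques surface, stratified by the vertex and its complement. The singularity is rational and log canonical. The Corollary applies, so $(**)$ holds for every adapted morphism. But the local system defined by the K3 double cover does not extend over the vertex.

For singularities outside those in (b), we do not have a geometric description of the isotrivial condition in (a).

Finally, part of $(**)$ survives under arbitrary monodromy. For the link rule it holds at $y=-1$ [CMS1], but only to first order: the map $z\mapsto z^2$ of $\mathbb P^1$ has defect $(1+y)[\mathrm{pt}]$. The mean rule does better. For fiber bundles, related congruences were obtained in [RY, MY].

**Theorem 5.** *For the mean rule and every adapted $f$, the two sides of $(**)$ are congruent modulo $(1+y)^2$. The exponent $2$ is best possible.*

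*Proof.* Let $n=\dim X$ and $M=f_*IC_X$. Duality gives
$$c_V(M)(q)=q^{n-\dim V}s_V(M)(1/q).$$
Hence $\lambda_V(M)$ satisfies $\lambda(q)=q^{n-\dim V}\lambda(1/q)$, and the analogous statement holds for each $IC_{\overline W}$. By (T3) and induction, $\widehat{IT}_y(\overline V)$ has the same symmetry as $IT_y(\overline V)$. The component $a(q)$ of $\delta(M)$ in $H_{2k}$ therefore satisfies $a(q)=q^{n-k}a(1/q)$.

At $q=1$, the terms $\lambda_V(M)$ and $\lambda_V(IC_{\overline W})$ are Euler characteristics of stalks. The stalk Euler characteristics of the $IC_{\overline W}$ form a basis of the $\mathcal V$-constructible functions, so (T2) gives $a(1)=0$. Differentiating the symmetry gives $2a'(1)=(n-k)a(1)=0$. Thus $(1-q)^2$ divides $a$.

For a Kodaira fibration [K], with its base as the only stratum, the defect has degree $\frac14\,\mathrm{sign}(X)\,(1+y)^2\ne0$. ∎

**References**

[BBD] A. Beilinson, J. Bernstein, and P. Deligne, *Faisceaux pervers*, Astérisque **100** (1982).

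[BCS] M. Banagl, S. Cappell, and J. Shaneson, *Computing twisted signatures and L-classes of stratified spaces*, Math. Ann. **326** (2003).

[BSY] J.-P. Brasselet, J. Schürmann, and S. Yokura, *Hirzebruch classes and motivic Chern classes for singular spaces*, J. Topol. Anal. **2** (2010).

[CLMS] S. Cappell, A. Libgober, L. Maxim, and J. Shaneson, *Hodge genera of algebraic varieties, II*, Math. Ann. **345** (2009).

[CMS1] S. Cappell, L. Maxim, and J. Shaneson, *Euler characteristics of algebraic varieties*, Comm. Pure Appl. Math. **61** (2008).

[CMS2] S. Cappell, L. Maxim, and J. Shaneson, *Hodge genera of algebraic varieties, I*, Comm. Pure Appl. Math. **61** (2008).

[CS] S. Cappell and J. Shaneson, *Genera of algebraic varieties and counting of lattice points*, Bull. Amer. Math. Soc. **30** (1994), 62–69.

[D] P. Deligne, *Théorie de Hodge, II*, Publ. Math. IHÉS **40** (1971).

[G] P. Griffiths, *Periods of integrals on algebraic manifolds, III*, Publ. Math. IHÉS **38** (1970).

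[K] K. Kodaira, *A certain type of irregular algebraic surfaces*, J. Analyse Math. **19** (1967).

[KM] J. Kollár and S. Mori, *Birational geometry of algebraic varieties*, Cambridge Univ. Press, 1998.

[KS] M. Kashiwara and P. Schapira, *Sheaves on manifolds*, Springer, 1990.

[MS] L. Maxim and J. Schürmann, *Hodge-theoretic Atiyah–Meyer formulae and the stratified multiplicative property*, arXiv:0707.0129.

[MY] L. Maxim and S. Yokura, *Homological congruence formulae for characteristic classes of singular varieties*, arXiv:1802.00139.

[RY] C. Rovi and S. Yokura, *Hirzebruch $\chi_y$-genera modulo 8 of fiber bundles for odd integers $y$*, arXiv:1609.02118.

[S1] M. Saito, *Modules de Hodge polarisables*, Publ. RIMS **24** (1988).

[S2] M. Saito, *Mixed Hodge modules*, Publ. RIMS **26** (1990).

[Sc] J. Schürmann, *Characteristic classes of mixed Hodge modules*, in Topology of Stratified Spaces, MSRI Publ. **58**, 2011.

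[Sch] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. **22** (1973).

[V] J.-L. Verdier, *Spécialisation de faisceaux et monodromie modérée*, Astérisque **101–102** (1983).
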